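\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Topological rigidity of generic line fields\\ and of lines of curvature in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On surfaces, generic line fields and generic lines of principal curvature have finitely many local topological types. We show that in dimension $n\geq 3$ the topology of a generic configuration of line fields determines its geometry. A homeomorphism carrying a bracket-generating pair of line fields to another smooth pair is smooth on an open dense set. If a homeomorphism from a generic hypersurface of $\R^{n+1}$ to any other hypersurface preserves two families of lines of curvature (three if $n=3$), then it is induced by a Lie sphere transformation. This gives the local and global topological classification of generic principal configurations, and implies that no principal configuration of dimension $n\geq3$ is structurally stable at any point.
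\end{abstract}

\section{Introduction}

A hypersurface of $\R^{n+1}$ carries $n$ line fields, its principal directions, which are singular where two principal curvatures meet. Their integral curves are the lines of curvature. Together with the singular sets, they form the \emph{principal configuration}. The qualitative theory of line fields aims at classifying such configurations up to homeomorphism and at finding the structurally stable ones.

For $n=2$ the topological type retains very little of the surface. Darboux \cite{Darboux} found the three generic singularities, now called Lemon, Monstar and Star. Gutierrez and Sotomayor \cite{GS} proved their stability and constructed open sets of surfaces whose two principal foliations are simultaneously and globally stable. Boscain, Sacchelli and Sigalotti \cite{BSS} represented an arbitrary line field on a surface by a pair of vector fields, and showed that generic pairs produce the same three stable singularities. For $n=3$, the generic singular curves and their separatrix surfaces were described by Garcia \cite{Garcia} and by Lopes, Sotomayor and Garcia \cite{LSG}.

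Our purpose is to solve the classification problem for generic principal configurations in every dimension $n\geq 3$. There is one obvious source of equivalences: lines of curvature are preserved by the finite-dimensional group of Lie sphere transformations, which is generated by the M\"obius transformations and the passage to parallel hypersurfaces \cite{Cecil,Pinkall}. Our main result is that generically there are no other equivalences, even among homeomorphisms. Moreover, when $n\geq4$, \emph{any two} of the $n$ families of lines already determine the hypersurface. The first step is a statement on general line fields: from dimension three on, topological and smooth equivalence of bracket-generating pairs agree on an open dense set.

Several classical ideas enter the proof. We reduce the smoothness statement to Dufour's theorem that a homeomorphism between planar 3-webs is smooth \cite{Dufour,DJ}. For $n=3$ our statement is close to the smoothness of continuous collineations of smooth planes \cite{Bodi}. The comparison of two hypersurfaces through the difference of two flat connections follows Cartan's deformation method, applied to surfaces in Lie sphere geometry in \cite{MN}. Counting jets to detect moduli of tuples of vector fields is standard, see for instance \cite{JP}.

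The paper is organized as follows. Section~\ref{S:def} contains the definitions and the main statements. In Section~\ref{S:pairs} we treat general pairs of line fields. In Section~\ref{S:two} we show that, for $n\geq4$, a diffeomorphism preserving two principal directions preserves all of them. In Section~\ref{S:Lie} we show that a diffeomorphism preserving all of them comes from a Lie sphere transformation. These local results are assembled in Section~\ref{S:proof}. In Section~\ref{S:role} we deduce the absence of structural stability and discuss the hypotheses. An appendix contains a proof of Dufour's theorem.

\section{Basic definitions and statement of the main results}\label{S:def}

Manifolds, immersions and line fields are $C^\infty$. Spaces of maps carry the Whitney $C^\infty$ topology. Throughout, $M$ and $M'$ have dimension $n\geq3$.

\begin{defn}
A \emph{pair} on $M$ consists of two nonsingular line fields that are distinct at each point. We denote it by $(X,Y)$, where $X,Y$ are local generators. It is \emph{bracket-generating} if $X$, $Y$ and their iterated Lie brackets span every tangent space. It is \emph{non-involutive at $p$} if $X,Y,[X,Y]$ are independent at $p$. A \emph{topological equivalence} between $(X,Y)$ on $M$ and $(X',Y')$ on $M'$ is a homeomorphism $h:M\to M'$ mapping $X$-leaves onto $X'$-leaves and $Y$-leaves onto $Y'$-leaves.
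\end{defn}

\begin{thm}[Smoothness theorem]\label{T:pairs}
Let $h$ be a topological equivalence between a bracket-generating pair $(X,Y)$ and any pair $(X',Y')$. Then $h$ is a local diffeomorphism on an open dense set. This set contains every point $p$ such that $(X,Y)$ is non-involutive at $p$ and $(X',Y')$ is non-involutive at $h(p)$.
\end{thm}

A \emph{hypersurface} is an immersion $f:M\to\R^{n+1}$ of an oriented manifold, with unit normal $\nu$. Its $a$-th \emph{principal foliation} is defined on the open set where the $a$-th principal curvature is simple.

\begin{defn}
Let $f:M\to\R^{n+1}$ and $f':M'\to\R^{n+1}$ be hypersurfaces. A homeomorphism $h:M\to M'$ \emph{preserves} a principal foliation of $f$ if it maps its domain and its leaves onto the domain and the leaves of some principal foliation of $f'$. If $h$ preserves all $n$ foliations, it is a \emph{topological equivalence of principal configurations}.
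\end{defn}

Let $\V=\R^{n+1}\times\R^3$, with the quadratic form $|v|^2-2ab-c^2$ at $(v,a,b,c)$. It has signature $(n+2,2)$, and we write $\la\cdot,\cdot\ra$ for the associated bilinear form. The \emph{Legendre lift} of $f$ is the immersion
\[
p\longmapsto \Lambda(p)=\operatorname{span}\big\{(f,1,\tfrac12|f|^2,0),\ (\nu,0,f\cdot\nu,1)\big\}
\]
of $M$ into the manifold of totally null planes of $\V$. It determines $f$ and $\nu$. A \emph{Lie sphere transformation} is an element $g\in O(\V)$, taken up to sign. We say that $h$ is \emph{induced by $g$} if $\Lambda'\circ h=g\Lambda$. Such a homeomorphism is a diffeomorphism, and it maps principal directions to principal directions.

\begin{thm}[Rigidity theorem]\label{T:main}
There is an open dense set $\mathcal G$ of immersions $M\to\R^{n+1}$ with the following property. Let $f$ be the restriction of an element of $\mathcal G$ to a connected open set, and let $f'$ be any hypersurface. Let $h$ be a homeomorphism between their domains that preserves
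\begin{itemize}
\item two principal foliations, if $n\geq4$;
\item the three principal foliations, if $n=3$.
\end{itemize}
Then $h$ is induced by a Lie sphere transformation.
\end{thm}

Following \cite{BSS}, we call a configuration \emph{locally structurally stable at $p$} if, for each neighborhood $U$ of $p$, every sufficiently close configuration has a germ at some point of $U$ that is topologically equivalent to the given germ at $p$.

\begin{cor}\label{C:unstable}
In dimension $n\geq3$, no principal configuration is locally structurally stable at any point, and none is globally structurally stable. The same holds for the two families of orbits of a pair of vector fields.
\end{cor}

\section{Pairs of line fields}\label{S:pairs}

In this section $h$, $(X,Y)$ and $(X',Y')$ are as in Theorem~\ref{T:pairs}. We use the following consequence of the constant rank theorem: a smooth open map is a submersion on an open dense set. In particular, a smooth locally injective map between manifolds of equal dimension is a local diffeomorphism on an open dense set.

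\subsection{First integrals that are smooth on both sides}

Call a smooth submersion $u:V\to\R$, with $V\subset M$ open, \emph{matched} if there exist a smooth submersion $u':h(V)\to\R$ and a homeomorphism $\kappa$ between intervals such that $u'\circ h=\kappa\circ u$.

\begin{lem}\label{L:matched}
Every nonempty open set $U\subset M$ contains a nonempty open set $V$ carrying a matched function $u$ such that $Xu=0$, and such that $V$ is a union of $X$-arcs each containing a zero of $Yu$.
\end{lem}

\begin{proof}
Shrink $U$ so that the four generators are defined on $U$ and $h(U)$, and fix $x_0\in U$. Since the pair is bracket-generating, there exist $Z_1,\dots,Z_m\in\{X,Y\}$ and an arbitrarily small $t^0\in\R^m$ such that
\[
E(t)=e^{t_mZ_m}\circ\dots\circ e^{t_1Z_1}(x_0)
\]
has rank $n$ at $t^0$ (see \cite{Krener}). Appending two factors with zero time, we may assume that $Z_{m-1}=Y$, $Z_m=X$ and $t^0_m=0$. Let $B$ be a small open box around $t^0$.

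The image under $h$ of the broken path with times $t$ is a broken path for $(X',Y')$, with times $t'=H(t)$. The map $H$ is a homeomorphism onto an open set. Its component $t'_j$ depends only on $t_1,\dots,t_j$ and is strictly monotone in $t_j$. With the obvious notation, $E'\circ H=h\circ E$.

Let $j$ be the largest index such that $\partial_jE,\dots,\partial_mE$ have rank $n$ at some point of $B$. Then $j\leq m-2$, because $n\geq3$. This rank does not depend on $t_m$, so we can take the point in $\{t_m=0\}$. Freeze $t_1,\dots,t_{j-1}$ at this point and work near it in the remaining variables. By maximality of $j$, the vectors $\partial_{j+1}E,\dots,\partial_mE$ have rank $n-1$, and their span does not contain $\partial_jE$. Hence $dt_j$ vanishes on $\ker dE$. Therefore $t_j=u\circ E$ for a smooth submersion $u$.

After the freezing, $t'_j=\kappa(t_j)$ for a homeomorphism $\kappa$. The function $u'=\kappa\circ u\circ h^{-1}$ satisfies $u'\circ E'=t'_j$. The map $E'=h\circ E\circ H^{-1}$ is open, so it has rank $n$ on a dense set. Its rank does not depend on $t'_m$. We can thus choose a smaller box $B_1$, meeting $\{t_m=0\}$, such that $E'$ is a submersion on $H(B_1)$. Put $V=E(B_1)$. Then $u'$ is a smooth submersion on $h(V)$, so $u$ is matched.

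Finally, $u\circ E$ depends neither on $t_m$ nor on $t_{m-1}$. Hence $Xu=0$ on $V$, and $Yu=0$ at the points $E(t)$ with $t_m=0$.
\end{proof}

For $u$ as in the lemma, $Yu\neq0$ on a dense subset of $V$. Otherwise $u$ would be annihilated on an open set by $X$, $Y$ and all their brackets.

\subsection{Proof of Theorem~\ref{T:pairs}}

\emph{Step 1. Every nonempty open set contains a smaller one on which, after rescaling $Y$ and $Y'$ by smooth nonvanishing functions, $h$ conjugates their flows.}

Take $u$ from Lemma~\ref{L:matched}, restrict it to an open set where $Yu\neq0$, and rescale $Y$ so that $Yu=1$. Apply the lemma again inside this set to get a second matched function $v$. There is an $X$-arc $\sigma\mapsto\ell(\sigma)$ on which $Yv$ vanishes somewhere but not identically. Consider the surface and the function
\[
(\sigma,s)\longmapsto e^{sY}(\ell(\sigma)),\qquad F(\sigma,s)=v\big(e^{sY}(\ell(\sigma))\big).
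\]
On this surface $u=s+\mathrm{const}$. As $F_s(\sigma,0)^2$ is not constant, there is $\sigma_1$ with $F_sF_{s\sigma}\neq0$ at $(\sigma_1,0)$. Since $F_\sigma(\sigma,0)=0$, it follows that $F_\sigma F_s\neq0$ at $(\sigma_1,s)$ for small $s\neq0$. So the functions $\sigma,u,v$ have pairwise independent differentials on an open piece $W$ of the surface, arbitrarily close to $\ell(\sigma_1)$.

Near $\ell(\sigma_1)$, $h$ maps the surface onto the smooth surface swept by the $Y'$-leaves through $h(\ell)$. The latter carries three smooth functions: $u'$, $v'$, and the parameter $\sigma'$ along $h(\ell)$. Through $h$, they are obtained from $u,v,\sigma$ by composition with homeomorphisms of intervals. Any two of them therefore define a locally injective map on $h(W)$. Hence they have pairwise independent differentials at some point $h(x)\in h(W)$.

By Lemma~\ref{L:web} in the appendix, the homeomorphism $\kappa$ with $u'\circ h=\kappa\circ u$ is a diffeomorphism near $u(x)$. Moreover $Y'u'\neq0$ at $h(x)$. Replace $u'$ by $\kappa^{-1}\circ u'$ and rescale $Y'$ so that $Y'u'=1$. On a neighborhood of $x$ in $M$ we now have $u'\circ h=u$. Since $h$ preserves leaves, it conjugates the two flows.

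\medskip\noindent\emph{Step 2. The open set $\Omega$ where $h$ is a local diffeomorphism is dense.}

Inside the open set given by Step 1, repeat that step with $X$ and $Y$ exchanged. We obtain an open set on which $h$ conjugates both flows. For the endpoint maps of Lemma~\ref{L:matched} this means $h\circ E=E'$. Choosing $E$ to be a submersion, we see that $h$ is smooth on a nonempty open set. It is then a local diffeomorphism on a smaller one.

\medskip\noindent\emph{Step 3. Propagation along leaves.}

Let $N$ be the open set of points $p$ such that the pairs are non-involutive at $p$ and $h(p)$. Let $y\in N$ lie on the $X$-leaf of a point $x\in\Omega$. Let $\pi$ and $\pi'$ be the projections along $X$ and $X'$ onto local transversals $T$ at $y$ and $T'$ at $h(y)$. Then $\pi'\circ h=\bar h\circ\pi$ for a homeomorphism $\bar h$. The holonomies along the leaves identify $\bar h$ with the corresponding map at $x$, so $\bar h$ is a diffeomorphism.

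Let $J(z)$ be the line spanned by $d\pi(Y(z))$, viewed as a point of the projectivized tangent bundle of $T$. The kernel of $dJ$ is contained in $\R X$. The derivative of $J$ along $X$ is $d\pi([X,Y])$ modulo $d\pi(Y)$, which is nonzero at $y$. Thus $J$ is an immersion at $y$, and likewise $J'$ at $h(y)$. Since $\bar h$ maps projected $Y$-leaves onto projected $Y'$-leaves,
\[
J'\circ h=d\bar h\circ J .
\]
Hence $h$ and $h^{-1}$ are smooth near $y$ and $h(y)$, that is, $y\in\Omega$. The same argument applies along $Y$-leaves. By Chow's theorem and Step 2, every point of $N$ is joined to a point of $\Omega$ by a broken path of $X$-arcs and $Y$-arcs contained in $N$. So $N\subset\Omega$.\qed

\section{Two principal directions determine the others}\label{S:two}

After a Euclidean motion, a hypersurface is near any of its points the graph of a function $u$ with $u(0)=0$ and $du(0)=0$. We call the jets of $u$ at $0$ the \emph{Monge jets} at that point.

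\begin{prop}\label{P:two}
Let $n\geq4$. There exist an integer $r$ and a closed, nowhere dense, $O(n)$-invariant semialgebraic set $\mathcal E$ of Monge $r$-jets with the following property. Suppose that $f$ has simple principal curvatures and no Monge jet in $\mathcal E$. If a diffeomorphism from $f$ to a hypersurface $f'$ preserves two principal foliations, then it preserves all of them.
\end{prop}

The preservation of two directions is an overdetermined system of equations. We show that if its symbol is injective, then it is solvable for too few jets of $f$. We then read the remaining directions from the kernel of the symbol.

\subsection{The two systems and their symbols}

Write $f$ and $f'$ as graphs of $u$ and $u'$ at corresponding points, so that $h(0)=0$. Let $S$ and $\mathsf g$ be the shape operator and the metric of $f$. Let $\tilde S$ and $\tilde{\mathsf g}$ be the pullbacks by $h$ of those of $f'$. Number the preserved directions $1$ and $2$, regardless of the order of the curvatures. Their eigenvalues $k_1,k_2$ and $\tilde k_1,\tilde k_2$ are simple. The other eigenvalues of $\tilde S$ may be multiple. We consider two systems in the unknowns $(u,u',h)$:
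\begin{description}
\item[(I)] for $i=1,2$, the $i$-th eigenlines of $S$ and $\tilde S$ coincide;
\item[(II)] in addition, the hyperplanes $\operatorname{im}(k_1-S)$ and $\operatorname{im}(\tilde k_1-\tilde S)$ coincide.
\end{description}

Let $m\geq1$. Add homogeneous polynomials $\varphi$ and $\tilde\varphi\circ dh(0)^{-1}$ of degree $m+2$ to $u$ and $u'$. Add $dh(0)Z$ to $h$, where $Z$ is homogeneous of degree $m+1$. The terms of $S$ and $\tilde S$ of degree less than $m$ are unchanged. Those of degree $m$ change by
\[
\delta S=\mathsf g^{-1}\operatorname{Hess}\varphi,\qquad
\delta\tilde S=\tilde{\mathsf g}^{-1}\operatorname{Hess}\tilde\varphi+\tilde S\,dZ-dZ\,\tilde S .
\]
Here and in the following formulas, all coefficients are evaluated at $0$. So the part of degree $m$ of either system is an affine equation in $(\varphi,\tilde\varphi,Z)$. Its linear part is a differential operator with constant coefficients, which depend only on the \emph{initial data} $(j^2u(0),j^2u'(0),dh(0))$.

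Let $(e_j)$ be a $\mathsf g$-orthonormal eigenbasis of $S$. For a covector $\xi$, set
\[
R_i\xi=\sum_{j\neq i}\frac{\xi(e_j)}{k_i-k_j}\,e_j,\qquad i=1,2,
\]
and define $\tilde R_i$ in the same way from $\tilde S$ and $\tilde{\mathsf g}$. The variation of the $i$-th eigenline is $(k_i-S)^{-1}\delta S\,e_i$ modulo $e_i$. Substituting $\xi$ for the derivatives, we find that the kernel of the symbol of (I) is given by
\begin{equation}\label{E:symbI}
\xi(e_i)\,\big(\varphi R_i\xi-\tilde\varphi\tilde R_i\xi+Z\big)\in\R e_i,\qquad i=1,2,
\end{equation}
where now $(\varphi,\tilde\varphi,Z)\in\R\times\R\times\R^n$.

In system (II), let $\mathcal H$ be the common hyperplane at $0$. Let $\theta$ be the covector with kernel $\mathcal H$ and $\theta(e_1)=1$. It is a left eigenvector of $S$, and the restriction of its variation to $\mathcal H$ is $\theta\,\delta S\,(k_1-S)^{-1}$. The same holds for $\tilde S$. With $a=1/\tilde{\mathsf g}(e_1,e_1)$, the kernel of the symbol of (II) is therefore given by \eqref{E:symbI} and
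\begin{equation}\label{E:symbII}
\xi(e_1)\;\xi\circ\Big(\varphi\,(k_1-S)^{-1}-a\tilde\varphi\,(\tilde k_1-\tilde S)^{-1}\Big)=\theta(Z)\,\xi\qquad\text{on }\mathcal H .
\end{equation}

\begin{lem}\label{L:count}
For $r$ large there is a set $\mathcal E$ of Monge $r$-jets, closed, nowhere dense, $O(n)$-invariant and semialgebraic, with the following property. If $(u,u',h)$ solves (I) or (II) near $0$, and the symbol of that system is injective for some $\xi$, then $j^ru(0)\in\mathcal E$.
\end{lem}

\begin{proof}
Fix one of the systems and the positions of the chosen curvatures in the two ordered lists. There are finitely many choices. Let $\mathcal Z_m$ be the set of triples $(j^{m+2}u,j^{m+2}u',j^{m+1}h)$ at $0$ that solve the system up to degree $m$ and whose symbol is injective for some $\xi$. This set is semialgebraic. Each nonempty fiber of $\mathcal Z_m\to\mathcal Z_{m-1}$ is an affine space over the space of homogeneous solutions $(\varphi,\tilde\varphi,Z)$ of the linear equation.

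Some maximal minor $P(\xi)$ of the symbol is a nonzero polynomial. Each column of the symbol is homogeneous, so $P$ is homogeneous, of degree $n+4$. By Cramer's rule, $P(\partial)$ annihilates every component of every solution. Now $P(\partial)$ maps the homogeneous polynomials of degree $d$ onto those of degree $d-n-4$, since it is dual to multiplication by $P$. Its kernel in degree $d$ thus has dimension $O(d^{n-2})$, uniformly in $P$. Summing over the fibers gives
\[
\dim\mathcal Z_m=O(m^{n-1}).
\]
The space of Monge $(m+2)$-jets has dimension asymptotic to $m^n/n!$. For $m$ large, the projection of $\mathcal Z_m$ to this space therefore has positive codimension. Take $r=m+2$, and let $\mathcal E$ be the closure of the union of these projections.
\end{proof}

\subsection{Proof of Proposition~\ref{P:two}}

At every point, $(u,u',h)$ solves (I). By Lemma~\ref{L:count}, \eqref{E:symbI} has a nonzero solution for every $\xi$. Let $D=\operatorname{span}(e_1,e_2)$, and let $\Gamma$ and $\tilde\Gamma$ be the maps $R_1-R_2$ and $\tilde R_1-\tilde R_2$, with values taken modulo $D$. Thus
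\[
\Gamma\xi=\sum_{j\geq3}\frac{(k_2-k_1)\,\xi(e_j)}{(k_1-k_j)(k_2-k_j)}\,e_j \pmod D .
\]
Both maps have rank $n-2\geq2$. Their kernels are the annihilators of the orthogonal complements of $D$ for $\mathsf g$ and $\tilde{\mathsf g}$, respectively.

If $\xi(e_1)\xi(e_2)\neq0$, then \eqref{E:symbI} determines $Z$ from $(\varphi,\tilde\varphi)$ and implies
\begin{equation}\label{E:Gamma}
\varphi\,\Gamma\xi=\tilde\varphi\,\tilde\Gamma\xi .
\end{equation}
So $\Gamma\xi$ and $\tilde\Gamma\xi$ are linearly dependent for these $\xi$, and by continuity for all $\xi$. Two linear maps of rank at least two with this property are proportional. Hence $\Gamma=\mu\tilde\Gamma$ with $\mu\neq0$, and the two orthogonal complements of $D$ coincide. Adding the line $\R e_2$ to them, we get $\operatorname{im}(k_1-S)=\operatorname{im}(\tilde k_1-\tilde S)$.

This holds at every point, so $(u,u',h)$ solves (II). By Lemma~\ref{L:count} again, \eqref{E:symbI}--\eqref{E:symbII} has a nonzero solution for every $\xi$. For $\xi$ in an open dense set, \eqref{E:Gamma} forces $\tilde\varphi=\mu\varphi\neq0$. Then \eqref{E:symbII} says that $\xi|_{\mathcal H}$ is a left eigenvector of the endomorphism
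\[
(k_1-S)^{-1}-a\mu\,(\tilde k_1-\tilde S)^{-1}
\]
of $\mathcal H$. This endomorphism is therefore scalar. Hence $S$ and $\tilde S$ have the same eigenspaces.\qed

\section{Smooth equivalences are Lie sphere transformations}\label{S:Lie}

\subsection{The structure equations}

Suppose that $f$ has simple principal curvatures. Let $(e_i)$ be a local orthonormal principal frame, with $d\nu(e_i)=-k_i\,df(e_i)$, and write $[e_j,e_k]=\sum_ic^i_{jk}e_i$. We view $\Lambda$ as a subbundle of the trivial bundle $M\times\V$, and denote by $\nabla_i$ the derivative along $e_i$. The vectors
\[
t_i=\big(df(e_i),0,f\cdot df(e_i),0\big)
\]
are orthonormal and span a complement of $\Lambda$ in $\Lambda^\perp$. Every section $y$ of $\Lambda$ satisfies
\begin{equation}\label{E:struct}
\nabla_iy\equiv\phi_i(y)\,t_i\pmod\Lambda,
\end{equation}
where $\phi_i\in\Lambda^*$ takes the values $1$ and $-k_i$ on the two generators of $\Lambda$. Any two of the $\phi_i$ are independent. From \eqref{E:struct} we get
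\begin{equation}\label{E:dual}
\la\nabla_jt_i,y\ra=-\delta_{ij}\phi_i(y).
\end{equation}
All the identities below come from the flatness of $\nabla$, that is, from
\begin{equation}\label{E:flat}
\nabla_j\nabla_k-\nabla_k\nabla_j=\sum_lc^l_{jk}\nabla_l .
\end{equation}

\begin{lem}\label{L:triple}
Let $i,j,k$ be distinct, and let $m_i\phi_i+m_j\phi_j+m_k\phi_k=0$ be a nontrivial relation. Then
\[
(c^i_{jk},\,c^j_{ki},\,c^k_{ij})=\sigma\,(m_i^2,\,m_j^2,\,m_k^2)\qquad\text{for some }\sigma\in\R .
\]
\end{lem}

\begin{proof}
Put $A=\la\nabla_it_j,t_k\ra$, $B=\la\nabla_jt_k,t_i\ra$ and $C=\la\nabla_kt_i,t_j\ra$. Apply \eqref{E:flat} to a section of $\Lambda$ and take the product with $t_i$. This gives
\begin{equation}\label{E:rel}
c^i_{jk}\phi_i=C\phi_j+B\phi_k .
\end{equation}
Permuting the indices cyclically, we see that each row of
\[
\begin{pmatrix}c^i_{jk}&-C&-B\\-C&c^j_{ki}&-A\\-B&-A&c^k_{ij}\end{pmatrix}
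\]
is a relation among $\phi_i,\phi_j,\phi_k$, hence a multiple of $m=(m_i,m_j,m_k)$. Being symmetric, the matrix is a multiple of $m^{\mathsf T}m$.
\end{proof}

\begin{defn}
A point is \emph{twisted} if the principal curvatures are simple there and $c^i_{jk}\neq0$ for all distinct $i,j,k$.
\end{defn}

At a twisted point, the brackets thus determine the relation among any three of the $\phi_i$, up to a factor and up to the signs of its coefficients.

\subsection{Local rigidity}

\begin{prop}\label{P:Lie}
Let $h$ be a diffeomorphism between two hypersurfaces that preserves all principal foliations. Near a twisted point, $h$ is induced by a Lie sphere transformation.
\end{prop}

\begin{proof}
Identify the two manifolds by $h$ and use the frame $(e_i)$ for both. Equation \eqref{E:struct} holds for $\Lambda'$, with orthonormal vectors $t'_i$ and pairwise independent forms $\phi'_i$; the lengths of the $e_i$ in the second metric are absorbed in the $\phi'_i$. Hence Lemma~\ref{L:triple} holds for $\Lambda'$, with the same $c^i_{jk}$. We are free to replace $(t'_i,\phi'_i)$ by $(-t'_i,-\phi'_i)$.

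\medskip\noindent\emph{Step 1. Pointwise identification.}
For $k\geq3$, write $\phi_k=a_k\phi_1+b_k\phi_2$, where $a_kb_k\neq0$. By Lemma~\ref{L:triple}, after changes of sign,
\[
\phi'_k=a_k\phi'_1+\varepsilon_kb_k\phi'_2,\qquad\varepsilon_k=\pm1,\quad\varepsilon_3=1 .
\]
For $k\geq4$, the relations for the triple $(1,3,k)$ are
\[
b_k\phi_3-b_3\phi_k=(a_3b_k-a_kb_3)\phi_1,\qquad
\varepsilon_kb_k\phi'_3-b_3\phi'_k=(\varepsilon_ka_3b_k-a_kb_3)\phi'_1 .
\]
The lemma gives $|a_3b_k-a_kb_3|=|\varepsilon_ka_3b_k-a_kb_3|$, so $\varepsilon_k=1$. There is therefore an isomorphism $\Lambda\to\Lambda'$ that pulls each $\phi'_i$ back to $\phi_i$. Extend it by $t_i\mapsto t'_i$, and then, using null complements, to a smooth $O(\V)$-valued map $G$.

The connection $\nabla'=G^{-1}\circ\nabla\circ G$ is flat and metric. It satisfies \eqref{E:struct} with the same $\Lambda$, $t_i$ and $\phi_i$ as $\nabla$. Put $\eta_j=\nabla'_j-\nabla_j=G^{-1}dG(e_j)$. Each $\eta_j$ is skew and preserves $\Lambda$. We shall modify $G$, keeping these properties, until all the $\eta_j$ vanish. We repeatedly subtract \eqref{E:flat} from the same identity for $\nabla'$.

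\medskip\noindent\emph{Step 2. We can arrange that $\eta_j\Lambda=0$ and $\eta_jt_i\in\Lambda$ for all $i,j$.}
Equation \eqref{E:rel} holds for both connections, so
\begin{equation}\label{E:d1}
\la\eta_jt_k,t_i\ra=0\qquad\text{for distinct }i,j,k .
\end{equation}
For $i\neq j$, apply \eqref{E:flat} with indices $(j,i)$ to a section $y$ of $\Lambda$, and take the product with $t_i$. Subtracting the two versions gives
\begin{equation}\label{E:d2}
\phi_i(\eta_jy)=-\phi_j(y)\,\la\eta_it_j,t_i\ra .
\end{equation}
If $\phi_j(y)=0$, then $\eta_jy$ is annihilated by all $\phi_i$ with $i\neq j$. As $n\geq3$, it vanishes. So $\eta_jy=\phi_j(y)z_j$ for some section $z_j$ of $\Lambda$. The orthogonal map
\[
N=\exp\sum_j\big(\la t_j,\cdot\ra z_j-\la z_j,\cdot\ra t_j\big)
\]
is the identity on $\Lambda$ and sends $t_j$ to $t_j+z_j$. Replace $G$ by $GN$. Since $N^{-1}\nabla'_jy=\nabla_jy$, we now have $\eta_j\Lambda=0$. By \eqref{E:d1}, \eqref{E:d2} and skew-symmetry, each $\eta_jt_i$ is orthogonal to $\Lambda$ and to all the $t_k$. It therefore lies in $\Lambda$.

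\medskip\noindent\emph{Step 3. We can arrange that $\eta_j\Lambda^\perp=0$ for all $j$.}
Subtracting the two versions of \eqref{E:flat} applied to $y$ now gives $\phi_i(y)\eta_jt_i=\phi_j(y)\eta_it_j$. Hence $\eta_jt_i=0$ for $i\neq j$. Put $w_i=\eta_it_i\in\Lambda$.

Next apply \eqref{E:flat} to $t_i$. For $k\neq i$, the vector $\nabla_kt_i$ lies in $\Lambda^\perp$ by \eqref{E:dual}, so $\eta_j\nabla_kt_i=\la\nabla_kt_i,t_j\ra w_j$. For distinct $i,j,k$, the indices $(j,k)$ and $(j,i)$ give, respectively,
\begin{align}
c^i_{jk}w_i&=Cw_j+Bw_k,\label{E:d3}\\
c^i_{ji}w_i&=\eta_j\nabla_it_i+\nabla_jw_i-\eta_i\nabla_jt_i,\label{E:d4}
\end{align}
where $B$ and $C$ are as in \eqref{E:rel}. The point is twisted, so \eqref{E:d3} is a nontrivial relation, and it is the one satisfied by $\phi_i,\phi_j,\phi_k$. There is therefore a linear map $L:\Lambda^*\to\Lambda$ with $L\phi_i=w_i$ for all $i$.

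Taking the product of \eqref{E:d4} with $t_j$, and using \eqref{E:struct} and \eqref{E:dual}, we get
\[
\phi_i(w_j)+\phi_j(w_i)=0,\qquad i\neq j .
\]
Thus $\phi_1,\phi_2,\phi_3$ are mutually orthogonal for the symmetric form $(\phi,\psi)\mapsto\phi(L\psi)+\psi(L\phi)$ on the plane $\Lambda^*$. Since they are pairwise independent, this form is zero. Consequently
\[
\zeta v=L\big(\la v,\cdot\ra|_\Lambda\big)
\]
defines a skew endomorphism of $\V$. It vanishes on $\Lambda^\perp$ and satisfies $\zeta^2=0$, so $1-\zeta$ is orthogonal, with inverse $1+\zeta$. Replace $G$ by $G(1-\zeta)$. This does not change $\nabla'_jy$ for $y$ in $\Lambda$. It changes $\nabla'_jt_i$ by $\zeta\nabla'_jt_i=-\delta_{ij}w_i$. The new $\eta_j$ vanish on $\Lambda^\perp$.

\medskip\noindent\emph{Step 4. Conclusion.}
Equation \eqref{E:d4} now reads $\eta_j\nabla_it_i=0$ for $i\neq j$. By \eqref{E:dual}, the vectors $\nabla_it_i$ with $i\neq j$ span $\V/\Lambda^\perp\cong\Lambda^*$. Hence $\eta_j=0$ for every $j$. So $G$ is constant, and $\Lambda'=G\Lambda$.
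\end{proof}

\section{Genericity, continuation and proof of Theorem~\ref{T:main}}\label{S:proof}

\subsection{The generic set}

Call a point of a hypersurface \emph{regular} if the following conditions hold there:
\begin{itemize}
\item it is twisted;
\item for all $a\neq b$, the vectors $e_a$ and $\operatorname{ad}_{e_a}^m e_b$, $0\leq m\leq n-2$, are independent;
\item if $n\geq4$, its Monge jet is not in $\mathcal E$.
\end{itemize}
Regular points form an open set $M_{\rm reg}$. On it, any two principal directions form a bracket-generating and everywhere non-involutive pair.

\begin{lem}\label{L:generic}
For $f$ in an open dense set $\mathcal G$ of immersions, $M\setminus M_{\rm reg}=W\cup\Sigma$, where
\begin{itemize}
\item $\Sigma$ is a closed, locally finite union of submanifolds of codimension at least two;
\item $W$ is a closed submanifold of codimension one in $M\setminus\Sigma$, possibly empty, along which the principal curvatures are simple.
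\end{itemize}
\end{lem}

\begin{proof}
Regularity is an open semialgebraic condition on a finite jet of $f$, invariant under reparametrization. Jets with a multiple principal curvature have codimension two, so the remaining jets of immersions form a connected manifold. On it, each of the first two conditions is locally the nonvanishing of finitely many analytic functions. Let us check that none of these functions vanishes identically.

For distinct numbers $k_i$, the Hessian of $u=\frac12\sum k_ix_i^2+\varepsilon\psi(x)$ has eigenvectors
\[
e_a=\partial_a+\varepsilon\sum_{j\neq a}\frac{\psi_{aj}}{k_a-k_j}\,\partial_j+O(\varepsilon^2).
\]
Modulo $\partial_a$ and $\partial_b$, and for $m\geq1$, we get
\[
\operatorname{ad}_{e_a}^me_b\equiv\varepsilon\sum_{j\neq a,b}\Big(\frac1{k_b-k_j}-\frac1{k_a-k_j}\Big)\,\partial_a^m\partial_b\partial_j\psi\;\partial_j+O(\varepsilon^2).
\]
The choice $\psi=x_ax_bx_j$ gives $c^j_{ab}(0)\neq0$ for small $\varepsilon\neq0$. If $j_1,\dots,j_{n-2}$ are the indices other than $a,b$, the choice $\psi=\sum_mx_a^mx_bx_{j_m}$ gives the second condition for $(a,b)$ at $0$. The principal directions of the graph of $\delta u$ converge smoothly to these eigenvectors as $\delta\to0$, which provides the required examples.

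The nonregular jets thus form a closed semialgebraic set of positive codimension. Choose an invariant Whitney stratification of it in which the jets with a multiple curvature form a union of strata. By Thom's transversality theorem, the immersions whose jet is transverse to it form an open dense set $\mathcal G$ (see \cite{GWPL}). Let $W$ be the preimage of the strata of codimension one and $\Sigma$ that of the other strata.
\end{proof}

\subsection{Continuation of the Lie sphere transformation}

\begin{lem}\label{L:extend}
Let $h:M\to M'$ be a homeomorphism that is induced by $g$ on an open set $U$, and let $p\in\overline U$. There is a local diffeomorphism $\hat h$, defined near $p$, which agrees with $h$ on $\overline U$ and satisfies $d\Lambda'\circ d\hat h=g\,d\Lambda$ there.
\end{lem}

\begin{proof}
Let $\rho$ be a smooth local left inverse of the immersion $\Lambda'$ near $h(p)$, and put $\hat h=\rho\circ g\Lambda$. Near $p$, we have $\hat h=h$ and $\Lambda'\circ\hat h=g\Lambda$ on $U$. These identities, and the derivative of the second one, extend to $\overline U$ by continuity. Since $g\,d\Lambda$ is injective, $d\hat h(p)$ is invertible.
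\end{proof}

\begin{lem}\label{L:wall}
Let $W\subset M$ be a nonempty connected submanifold of codimension one along which the principal curvatures are simple. Let $g\in O(\V)$. Suppose that, for every $q\in W$, we have $g\Lambda(q)=\Lambda(q)$ and $g\,d\Lambda_q=d\Lambda_q\circ\lambda_q$ for an endomorphism $\lambda_q$ of $T_qM$ with positive determinant. Then $g=\pm1$.
\end{lem}

\begin{proof}
The map $\lambda_q$ is the identity on $T_qW$. So its eigenvalues are positive, and at least $n-1$ of them equal $1$.

By \eqref{E:struct}, $d\Lambda(e_i)=\phi_i\otimes t_i\in\operatorname{Hom}(\Lambda,\V/\Lambda)$. The principal directions are exactly those whose image has rank one, so $\lambda_q$ permutes them. A nontrivial cycle would produce an eigenvalue that is not a positive real number. Hence $\lambda_q$ preserves each of them.

It follows that $g$ preserves the lines $\ker\phi_i\subset\Lambda(q)$. There are at least three of them, so $g$ acts on $\Lambda(q)$ by a scalar $c$. Also $gt_i\equiv\varepsilon_it_i$ modulo $\Lambda(q)$, with $\varepsilon_i=\pm1$. The eigenvalues of $\lambda_q$ are the numbers $\varepsilon_i/c$, which forces $c=\varepsilon_1=\dots=\varepsilon_n$. This sign is constant on $W$, and we may assume it is $+1$. Then, for every $q\in W$,
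\[
(g-1)\V\subset\Lambda(q)^\perp,\qquad(g-1)^2\V\subset\Lambda(q).
\]

Suppose that $g\neq1$. We claim that some $s\neq0$ belongs to $\Lambda(q)$ for all $q\in W$. If $(g-1)^2\neq0$, take $s$ in its image. Otherwise the image of $g-1$ is contained in its kernel, and is also orthogonal to that kernel. It then consists of null vectors of $\Lambda(q)^\perp$, and these lie in $\Lambda(q)$. This proves the claim.

Differentiate the constant section $s$ along a vector $\sum v_ie_i\in T_qW$. By \eqref{E:struct}, $v_i\phi_i(s)=0$ for all $i$. At most one $\phi_i(s)$ vanishes, so $\dim W\leq1$. This contradicts $n\geq3$.
\end{proof}

In particular, if $h$ is induced by two Lie sphere transformations on the same nonempty open subset of $M_{\rm reg}$, they are equal up to sign.

\subsection{Proof of Theorem~\ref{T:main}}

Let $\mathcal G$ be given by Lemma~\ref{L:generic}. The conclusion of that lemma passes to open subsets, so we may assume that $M$ is the connected domain of $h$.

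Let $\Omega\subset M_{\rm reg}$ be the set of regular points near which $h$ is a diffeomorphism. It is dense by Theorem~\ref{T:pairs}. On $\Omega$, the map $h$ preserves all principal foliations, by hypothesis if $n=3$ and by Proposition~\ref{P:two} if $n\geq4$. By Proposition~\ref{P:Lie} and the uniqueness just noted, $h$ is induced by a single transformation $g_U$ on each component $U$ of $\Omega$.

We claim that $\Omega=M_{\rm reg}$. Let $p\in M_{\rm reg}\cap\overline U$, and let $\hat h$ be given by Lemma~\ref{L:extend}. Let $(X,Y)$ be two of the preserved line fields, and $(X',Y')$ the corresponding line fields of $f'$. The pullback of $(X',Y')$ by $\hat h$ agrees with $(X,Y)$ on $U$ near $p$, so the two pairs have the same 1-jet at $p$. Hence $(X',Y')$ is non-involutive at $h(p)$. By Theorem~\ref{T:pairs}, $p\in\Omega$, and so $p\in U$. Thus $U$ is open and closed in $M_{\rm reg}$. As $\Omega$ is dense, the claim follows.

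Now let $p\in W$. Let $g_+$ and $g_-$ induce $h$ on the two local sides of $W$, and let $\hat h_\pm$ be the corresponding maps from Lemma~\ref{L:extend}. Each $\hat h_\pm$ agrees with the homeomorphism $h$ on an open set, so $\hat h_-^{-1}\circ\hat h_+$ preserves the orientation. Along $W$ near $p$, the transformation $g=g_-^{-1}g_+$ satisfies
\[
g\Lambda=\Lambda,\qquad g\,d\Lambda=d\Lambda\circ d(\hat h_-^{-1}\circ\hat h_+).
\]
By Lemma~\ref{L:wall}, $g_+=\pm g_-$. Since $M\setminus\Sigma$ is connected, a single $g$ satisfies $\Lambda'\circ h=g\Lambda$ on the dense set $M_{\rm reg}$. By continuity this identity holds on $M$.\qed

\section{Structural stability and the role of the hypotheses}\label{S:role}

\subsection{Proof of Corollary~\ref{C:unstable}}

Suppose that the principal configuration of $f$ is stable, at a point or globally. Then any two immersions $f_1,f_2$ close to $f$ have topologically equivalent germs at some points. Choose $f_1\in\mathcal G$.

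Consider the manifold of $m$-jets of unparametrized hypersurfaces. The jets of Lie sphere images of germs of $f_1$ form the image of a smooth map from a manifold of dimension $n+\dim O(\V)$. This dimension is independent of $m$. For $m$ large, Thom's transversality theorem gives $f_2$, arbitrarily close to $f$, none of whose $m$-jets belongs to that image. By Theorem~\ref{T:main}, no germ of $f_2$ is equivalent to a germ of $f_1$. This is a contradiction.

For pairs of vector fields, first choose a nearby pair that spans a bracket-generating pair of line fields on an open dense set, which is a generic property. The $m$-jets of pairs of line fields at a point form a manifold of dimension $2(n-1)\binom{m+n}{n}$. Those obtained by diffeomorphisms from germs of the chosen pair depend on at most $n+n\binom{m+n+1}{n}$ parameters. As $2(n-1)>n$, the difference tends to infinity with $m$. So a second generic nearby pair has none of these jets. By Theorem~\ref{T:pairs}, the two pairs have no topologically equivalent germs.\qed

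\subsection{What changes if the hypotheses are weakened}

\begin{rk}
Genericity is needed in Theorem~\ref{T:main}. If the lines of curvature are coordinate lines, as on an ellipsoid with distinct axes, then away from the singular set the configuration is locally diffeomorphic to the Cartesian net. For $n=3$, this happens on an open set with simple curvatures exactly when that set has no twisted point, by Lemma~\ref{L:triple} and the Frobenius theorem.
\end{rk}

\begin{ex}
In Theorem~\ref{T:pairs}, $h$ need not be smooth everywhere, even if both pairs are bracket-generating. The homeomorphism $h(x,y,z)=(x,y,z^{1/3})$ carries the pair $(\partial_z,\partial_x+z\partial_y)$ to the pair $(\partial_z,\partial_x+z^3\partial_y)$.
\end{ex}

\begin{rk}
The numbers of foliations in Theorem~\ref{T:main} cannot be lowered. A single foliation is locally trivial, and so determines nothing.

For $n=3$, let $f$ be analytic near a point with simple curvatures. Every nonempty open set of immersions contains such an $f$. With $u$ fixed, system (I) consists of four equations for the four functions $u'$ and $h^{-1}$, of order two in $u'$ and one in $h^{-1}$. Setting $\varphi=0$ in \eqref{E:symbI} and \eqref{E:Gamma} shows that its symbol at the solution $u'=u$, $h=\mathrm{id}$ is invertible when $\xi(e_1)\xi(e_2)\xi(e_3)\neq0$. The Cauchy--Kovalevskaya theorem then gives local solutions for which $u'-u$ restricts, on the plane $\ker\xi$, to any analytic function vanishing to order three at $0$. The $m$-jets of these solutions depend on an unbounded number of parameters as $m$ grows. They are therefore not all Lie sphere images of $f$, although they share two principal foliations with it.
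\end{rk}

\appendix
\section{Rigidity of planar 3-webs}

The following result is due to Dufour \cite{Dufour}, see also \cite{DJ}. We include a proof for completeness.

\begin{lem}\label{L:web}
Let $F$ and $G$ be smooth functions on open rectangles of $\R^2$ whose first partial derivatives never vanish. Let $\alpha,\beta,\gamma$ be homeomorphisms between intervals such that $\alpha\times\beta$ maps the first rectangle onto the second, $\gamma$ is defined on the range of $F$, and
\[
\gamma(F(x,y))=G(\alpha(x),\beta(y)).
\]
Then $\alpha$, $\beta$ and $\gamma$ are diffeomorphisms.
\end{lem}

\begin{proof}
Fix $(x_0,y_0)$. Being monotone, $\beta$ has a finite derivative at points $y_1$ arbitrarily close to $y_0$. For each $x$, the map $y\mapsto F(x,y)$ is a diffeomorphism onto its image. So $\gamma$ is differentiable at $F(x,y_1)$, and
\[
\gamma'(F(x,y_1))=\frac{G_y(\alpha(x),\beta(y_1))\,\beta'(y_1)}{F_y(x,y_1)} .
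\]
For $y_1$ close to $y_0$, the map $x\mapsto F(x,y_1)$ is a diffeomorphism onto a neighborhood of $F(x_0,y_0)$. Hence, if $\alpha$ is $C^k$ with $k\geq0$, then $\gamma$ is $C^{k+1}$. By the implicit function theorem, $\alpha$ and $\beta$ are then $C^{k+1}$ as well. By induction the three maps are smooth. The same argument applies to their inverses.
\end{proof}

\end{document}
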